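# Scalar products of separate states in the open XXX chain: a short proof from the Cauchy–Vandermonde determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kitanine, Maillet, Niccoli and Terras expressed the scalar product of two arbitrary separate states of the open XXX chain, with general boundary fields, as a dressed Vandermonde determinant and as a generalized Slavnov determinant. We derive both formulas from the multilinearity of the Cauchy–Vandermonde determinant. The proof handles all numbers of roots directly, and uses no limits, auxiliary matrices or Schur complements. We also derive the on-shell formulas and correct some misprinted prefactors.

## 1. Known results and what is new

Separation of variables (SoV) gives scalar products as determinants whose rows are labelled by the $N$ inhomogeneities of the chain. The main theorem of Kitanine, Maillet, Niccoli and Terras [1, Theorem 4.1] replaces these by determinants labelled by the $n$ roots of the two states, in which the homogeneous limit is immediate. Neither state needs to be an eigenstate. The result generalizes formulas of Slavnov [2] and Foda–Wheeler [3].

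The proof in [1] has three stages.

1. For $n=N$, multiplication by an auxiliary matrix gives an Izergin-type determinant, whose symmetry exchanges roots and inhomogeneities.
2. For $n\ne N$, one sends $|N-n|$ variables to infinity in succession. These limits, whose evaluation is not written out, produce a ratio of Gamma functions.
3. The Slavnov form is reached with another auxiliary matrix, built from three families of polynomials and a set of extra variables. One computes its determinant and the six blocks of a matrix product, removes the extra variables, and takes a Schur complement.

I know of no simpler proof of this theorem in the literature. The method was adapted to the open XXZ chain in [4]. A different multiplication by an auxiliary matrix was used for the antiperiodic XXZ chain [5], and it inspired the treatment of the constrained open XYZ chain [6]. The linear-system method of Belliard and Slavnov [7], applied to general open boundaries in [8], requires one state to be an eigenstate. It also needs a rank condition and a separate computation of the normalization.

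**What is new** is a proof that replaces all three stages by two observations about one classical determinant.

- A one-variable difference operator can be moved from the rows of the Cauchy–Vandermonde matrix to its Cauchy columns. On the other columns it acts triangularly, and the Gamma ratio is the product of its diagonal entries. This replaces stages 1 and 2.
- The dressed Vandermonde and generalized Slavnov expressions are the same sum of $2^n$ terms, *term by term*. This replaces stage 3 by the single equation (14).

The ingredients have precedents. Applying one-variable difference operators to a square Cauchy determinant is the method of Kajihara–Noumi [9] and, in type $C$, of Komori–Masuda–Noumi [10]. Kostov and Matsuo [11] used it, with an analogue of (9), for the periodic on-shell Slavnov determinant with equal numbers of roots. The elementary identities (8), (9) and (10) occur in equivalent forms in [1]. They are reproved here.

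The proof occupies Sections 3 and 4. Like that of [1], it starts from the standard properties of the SoV basis, which go back to Niccoli [12]. The Appendix proves these as well, so no result of [1] is assumed. The only quoted result is Sklyanin's reflection equation (16).

## 2. The theorem

### Notation

Fix $\eta\neq0$ and put $c=\eta/2$. For tuples $x=(x_k)$ and $y=(y_i)$, possibly empty, set

$$
V(x)=\prod_{j<k}(x_k^2-x_j^2),\qquad
\Pi(y|x)=\prod_{i,k}(y_i^2-x_k^2),\qquad
\rho_k(x)=\prod_{j\ne k}\frac{(x_k+\eta)^2-x_j^2}{(x_k-\eta)^2-x_j^2}.
$$

A number counts as a tuple of length one. The tuple $x+c$ has entries $x_k+c$, and $x\cup y$ is the concatenation. Thus $V(x\cup y)=V(x)V(y)\Pi(y|x)$. We write $u=\pm x$ when $u_k=\pm x_k$ with *independent* signs, and $\sum_{u=\pm x}$ runs over all choices of signs.

### The states

The following definitions are those of [1]. There the general boundary matrices are made triangular by a conjugation, which cancels in every scalar product and which we omit. Our $\zeta_\pm,b$ are the parameters $\bar\zeta_\pm,\bar{\mathsf b}_-$ of [1]. The remaining parameter $\bar{\mathsf c}_+$ does not enter the states and is arbitrary.

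The parameters are generic: $b\zeta_+\zeta_-\ne0$, $\xi_i^2\neq\zeta_\pm^2$, and none of $\xi_i$, $2\xi_i$, $\xi_i\pm\xi_j$ $(i\ne j)$ lies in $\{0,\pm\eta\}$. This is the condition of [1], together with the non-vanishing of the denominators in its definitions.

Let $R(\lambda)=\lambda+\eta P$, where $P$ is the permutation on $\mathbb C^2\otimes\mathbb C^2$. With auxiliary space $0$ and sites $1,\dots,N$, put

$$
M(\lambda)=R_{0N}(\lambda-\xi_N-c)\cdots R_{01}(\lambda-\xi_1-c),\qquad
K(\lambda)=1+\frac{\lambda-c}{\zeta_-}\begin{pmatrix}1&b\\0&-1\end{pmatrix},
$$

$$
U(\lambda)=(-1)^NM(\lambda)K(\lambda)\,\sigma_0^yM^{t_0}(-\lambda)\sigma_0^y
=\begin{pmatrix}A(\lambda)&B(\lambda)\\C(\lambda)&D(\lambda)\end{pmatrix},
\qquad
\mathcal B(\lambda)=\frac{(-1)^NB(\lambda)}{K_{12}(\lambda)}.
$$

Let $\langle\uparrow|$ have all spins up and $|\downarrow\rangle$ all spins down. For $h\in\{0,1\}^N$, define $\xi^h=(\xi_i+c-h_i\eta)_i$ and

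$$
\langle h|=\langle\uparrow|\prod_{i:\,h_i=0}\frac{A(c-\xi_i)}{\nu_i},\qquad
|h\rangle=\prod_{i:\,h_i=1}\frac{(\xi_i-c)\,D(\xi_i+c)}{(\xi_i+c)\,\nu_i}\,|\downarrow\rangle,
$$

where $\nu_i=(1-\xi_i/\zeta_-)\,\Pi(\xi_i-\eta|\xi)$. This is the SoV basis. Its standard properties, proved in the Appendix, are

$$
\mathcal B(\lambda)|h\rangle=\Pi(\xi^h|\lambda)|h\rangle,\qquad
\langle h|\mathcal B(\lambda)=\Pi(\xi^h|\lambda)\langle h|,
\tag{1}
$$

$$
\langle h'|h\rangle=\delta_{hh'}\frac{\mathcal N}{V(\xi^h)},\qquad
\mathcal N=V(\xi)\frac{V(\xi+c)}{V(\xi-c)}\prod_i\frac{b\,\xi_i}{\xi_i-\zeta_-}.
\tag{2}
$$

Put $g_i=\dfrac{(\xi_i+\zeta_+)(\xi_i+\zeta_-)}{(\xi_i-\zeta_+)(\xi_i-\zeta_-)}$. The separate states with roots $\alpha=(\alpha_1,\dots,\alpha_m)$ and $\beta=(\beta_1,\dots,\beta_\ell)$ are

$$
\langle\alpha|=\frac1{\mathcal N}\sum_h\prod_i\bigl(-\rho_i(\xi)g_i\bigr)^{h_i}\,V(\xi^h)\,\langle h|\prod_k\mathcal B(\alpha_k),
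\qquad
|\beta\rangle=\frac1{\mathcal N}\prod_k\mathcal B(\beta_k)\sum_hV(\xi^h)\,|h\rangle .
$$

The states $\langle\underline\alpha|$ and $|\underline\beta\rangle$ are obtained by inserting the extra factor $\prod_ig_i^{-h_i}$ in these sums.

### The determinants

For a function $f$ and a tuple $z$ of length $n$, the dressed Vandermonde determinant is

$$
\mathcal A_z[f]=\frac1{V(z)}\det_{1\le i,j\le n}\Bigl[\sum_{v=\pm z_i}f(v)(v+c)^{2(j-1)}\Bigr]
=\sum_{v=\pm z}\frac{V(v+c)}{V(z)}\prod_if(v_i).
\tag{3}
$$

The second equality is linearity in the rows.

For $m\le\ell$, the generalized Slavnov determinant is

$$
\mathcal S_{\alpha,\beta}[f]=\Lambda(\alpha,\beta)\det_{1\le i,k\le\ell}S_{ik},\qquad
\Lambda(\alpha,\beta)=\frac{V(\alpha-c)}{V(\alpha+c)}\,\frac{(-1)^{m(m-1)/2}}{V(\alpha)V(\beta)},
\tag{4}
$$

$$
S_{ik}=\sum_{v=\pm\beta_i}f(v)\,\Pi(v+\eta|\alpha)\times
\begin{cases}
\dfrac{f(-\alpha_k)}{(v+c)^2-(\alpha_k+c)^2}+\dfrac{\rho_k(\alpha)f(\alpha_k)}{(v+c)^2-(\alpha_k-c)^2},&k\le m,\\[3mm]
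(v+c)^{2(k-m-1)},&k>m.
\end{cases}
\tag{5}
$$

The quantity $\varphi_{\{\alpha\}}(\alpha_k)$ of [1] equals $-\rho_k(\alpha)$.

### Statement

Attach to each kind of scalar product $Z$ a monic quadratic polynomial $w$, and let $s$ be its linear coefficient.

| $Z$ | $w(\lambda)$ | $s$ |
|---|---|---|
| $\langle\alpha\vert\beta\rangle$ | $(\lambda+\zeta_+)(\lambda+\zeta_-)$ | $\zeta_++\zeta_-$ |
| $\langle\underline\alpha\vert\underline\beta\rangle$ | $(\lambda-\zeta_+)(\lambda-\zeta_-)$ | $-\zeta_+-\zeta_-$ |
| $\langle\underline\alpha\vert\beta\rangle$ or $\langle\alpha\vert\underline\beta\rangle$ | $\lambda^2-\zeta^2$, with $\zeta$ arbitrary | $0$ |

Define $f_w$, $C_w$ and $\gamma_r$ by

$$
f_w(-\lambda)=\frac{w(\lambda-c)}{\lambda}\,\Pi(\xi|\lambda+c),\qquad
C_w=\prod_{i=1}^N\frac{\zeta_--\xi_i}{b\,w(-\xi_i)},
$$

$$
\gamma_r(s)=(2\eta)^r\frac{\Gamma(s/\eta+r)}{\Gamma(s/\eta)}=
\begin{cases}\prod_{j=0}^{r-1}2(s+j\eta),&r\ge0,\\[1mm]
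\prod_{j=1}^{-r}\bigl(2(s-j\eta)\bigr)^{-1},&r<0.\end{cases}
$$

The function $f_w$ is the function $\widetilde{\mathsf A}$ of [1].

**Theorem** ([1, Theorem 4.1]). *Let $0\le m\le\ell$ and $n=m+\ell$. In each of the three cases,*

$$
Z=C_w\,\gamma_{N-n}(s)\,\mathcal A_{\alpha\cup\beta}[f_w]
=C_w\,\gamma_{N-n}(s)\,\mathcal S_{\alpha,\beta}[f_w].
\tag{6}
$$

*In particular, in the third case $Z=0$ for $n<N$, while for $n\ge N$ the constant is $\gamma_{N-n}(0)=(-2\eta)^{N-n}/(n-N)!$.*

These are identities of rational functions, so it suffices to prove them for generic arguments. At removable singularities, including the poles of $\gamma_{N-n}$, they are read by continuity, as in [1].

**Two misprints.** Formula (6) differs in two prefactors from the 2016 arXiv text of [1]. Both corrections are already forced for $N=1$.

- In the second case, [1] has $\zeta_+-\xi_i$ where $-\zeta_+-\xi_i$ is needed. For $N=1$ and $n=0$, one has $Z=(1-g_1^{-1})/\mathcal N$. This has a pole at $\zeta_+=-\xi_1$ and none at $\zeta_+=\xi_1$.
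- In the third case, [1] omits the sign $(-1)^{n-N}$. For $N=m=\ell=1$, put $\sigma=2\xi_1^2+2c^2-\alpha_1^2-\beta_1^2$. Direct evaluation gives $Z=2\eta(\xi_1-\zeta_-)\sigma/b$ and $\mathcal A_{\alpha\cup\beta}[f_w]=4\eta^2(\xi_1^2-\zeta^2)\sigma$. Hence $Z=-C_w\mathcal A_{\alpha\cup\beta}[f_w]/(2\eta)$.

## 3. Three elementary facts

**Lemma 1** (the classical Cauchy–Vandermonde determinant). *If $x$ has length $m$ and $y$ has length $\ell\ge m$, then*

$$
\Delta(y|x):=\det\Bigl[\frac1{y_i^2-x_1^2},\dots,\frac1{y_i^2-x_m^2},\,1,\,y_i^2,\dots,y_i^{2(\ell-m-1)}\Bigr]_{i=1}^{\ell}
=(-1)^{m(m-1)/2}\,\frac{V(x)V(y)}{\Pi(y|x)}.
\tag{7}
$$

*Proof.* Multiply row $i$ by $\Pi(y_i|x)$. The determinant becomes an alternating polynomial of degree less than $\ell$ in each $y_i^2$. It is therefore $V(y)$ times a factor independent of $y$. At $y=x\cup y'$ the matrix is block triangular, with determinant

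$$
\prod_{j\ne k}(x_k^2-x_j^2)\cdot\Pi(y'|x)V(y')=(-1)^{m(m-1)/2}\,V(x)\,V(x\cup y').\qquad\square
$$

**Lemma 2** (changes of sign). *The product $G(x,y)=\prod_{k,i}\prod_{\pm,\pm}(x_k\pm y_i\pm c)$ is even in every variable, and*

$$
G(x,y)=\Pi(x+c|y)\,\Pi(x-c|y)=\Pi(x|y+c)\,\Pi(x|y-c).
\tag{8}
$$

*For $u=\pm x$,*

$$
\frac{V(u+c)}{V(u-c)}=\frac{V(x-c)}{V(x+c)}\prod_{k:\,u_k=x_k}\rho_k(x).
\tag{9}
$$

*Proof.* The claims about $G$ follow by pairing the four factors in two ways.

Formula (9) is clear for $u=-x$. Its left side equals $\prod_{j<k}\frac{u_k+u_j+\eta}{u_k+u_j-\eta}$. Changing $u_k$ from $-x_k$ to $x_k$ multiplies this by $\prod_{j\ne k}\frac{(x_k+\eta)^2-u_j^2}{(x_k-\eta)^2-u_j^2}=\rho_k(x)$, whatever the other signs are. $\square$

Define two difference operators on functions of one variable:

$$
L_xF(x)=\sum_{u=\pm x}\frac{w(u)}u\,F(u+c),\qquad
L_z^*F(z)=\sum_{v=\pm z}\frac{w(v-c)}v\,F(v-c).
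$$

**Lemma 3** (action on the entries of $\Delta$). *With dots denoting lower even powers,*

$$
L_x\frac1{x^2-z^2}=L_z^*\frac1{x^2-z^2},
\tag{10}
$$

$$
L_xx^{2j}=2(s+j\eta)\,x^{2j}+\cdots,\qquad
L_z^*z^{2j}=2\bigl(s-(j+1)\eta\bigr)z^{2j}+\cdots.
\tag{11}
$$

*Proof.* Use the partial fractions

$$
\frac1{(u+c)^2-z^2}=\sum_{v=\pm z}\frac1{2v(u-v+c)},\qquad
\frac1{x^2-(v-c)^2}=\sum_{u=\pm x}\frac1{2u(u-v+c)}.
$$

The difference of the two sides of (10) is then

$$
\sum_{u,v}\frac{w(u)-w(v-c)}{2uv\,(u-v+c)}=\sum_{u,v}\frac{u+v-c+s}{2uv}=0,
$$

because each of $1/v$, $1/u$ and $1/(uv)$ is odd in one of the variables.

For (11), note that $L_xx^{2j}$ is $2/x$ times the odd part of

$$
w(x)(x+c)^{2j}=x^{2j+2}+(s+j\eta)x^{2j+1}+(\text{lower terms}).
$$

The same argument applied to $w(z-c)(z-c)^{2j}$ gives the second formula. $\square$

## 4. Proof of the theorem

Put $z=\alpha\cup\beta$ and

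$$
\Phi(\xi,z)=\frac{V(\xi)V(z)}{\Pi(\xi|z)},\qquad E=\frac{G(\xi,z)}{V(\xi)V(z)}.
$$

**Step 1. Both $Z$ and $\mathcal A_z[f_w]$ are obtained from $\Phi$.** In all three cases, (1) and (2) give

$$
Z=\frac1{\mathcal N}\sum_h\prod_i\Bigl(-\rho_i(\xi)\frac{w(\xi_i)}{w(-\xi_i)}\Bigr)^{h_i}\,V(\xi^h)\,\Pi(\xi^h|z).
$$

In particular, $Z$ is symmetric in $\alpha$ and $\beta$.

Put $u_i=\xi_i$ if $h_i=1$, and $u_i=-\xi_i$ if $h_i=0$. The entries of $\xi^h$ and $u-c$ have the same squares, and

$$
\Bigl(-\frac{w(\xi_i)}{w(-\xi_i)}\Bigr)^{h_i}=\frac{-\xi_i}{w(-\xi_i)}\,\frac{w(u_i)}{u_i}.
$$

By (9), the factors $\rho_i(\xi)^{h_i}$ turn $V(u-c)$ into $V(u+c)V(\xi+c)/V(\xi-c)$. Inserting the value of $\mathcal N$ and then using (8), we get

$$
Z=C_w\sum_{u=\pm\xi}\frac{V(u+c)\,\Pi(u-c|z)}{V(\xi)}\prod_i\frac{w(u_i)}{u_i}
=C_w\,E\;L_{\xi_1}\cdots L_{\xi_N}\Phi .
\tag{12}
$$

Replacing $v$ by $-v$ in (3) and using (8) again, we get

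$$
\mathcal A_z[f_w]=\sum_{v=\pm z}\frac{V(v-c)\,\Pi(\xi|v+c)}{V(z)}\prod_k\frac{w(v_k-c)}{v_k}
=E\;L^*_{z_1}\cdots L^*_{z_n}\Phi .
\tag{13}
$$

**Step 2. Move the operators from the rows to the columns.** Let $n\le N$. By Lemma 1, $\Phi$ equals $\Delta(\xi|z)$ up to a constant sign. The variable $\xi_i$ occurs only in row $i$, and $z_k$ only in column $k$. So $L_{\xi_i}$ acts on row $i$, and $L^*_{z_k}$ acts on column $k$.

Apply all the $L_{\xi_i}$. By (10), their effect on the $n$ Cauchy columns is that of the $L^*_{z_k}$. By (11), their effect on the $N-n$ monomial columns is a triangular column transformation with diagonal entries $2(s+j\eta)$, $0\le j<N-n$. Hence

$$
L_{\xi_1}\cdots L_{\xi_N}\Phi=\gamma_{N-n}(s)\;L^*_{z_1}\cdots L^*_{z_n}\Phi .
$$

For $n>N$, use $\Delta(z|\xi)$ instead. Now the $L^*_{z_k}$ act on the rows, and the same argument gives

$$
L^*_{z_1}\cdots L^*_{z_n}\Phi=\prod_{j=1}^{n-N}2(s-j\eta)\;L_{\xi_1}\cdots L_{\xi_N}\Phi .
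$$

In both cases, (12) and (13) give the first equality in (6).

**Step 3. $\mathcal A$ equals $\mathcal S$ term by term.** Let $u=\pm\alpha$ and $v=\pm\beta$. Formula (8) for $G(v+c,u)$ reads

$$
\Pi(v+\eta|\alpha)\,\Pi(\beta|\alpha)=\Pi(v+c|u+c)\,\Pi(v+c|u-c).
$$

Using this, and then (7) and (9), we obtain

$$
\begin{aligned}
\frac{V\bigl((u\cup v)+c\bigr)}{V(\alpha\cup\beta)}
&=\frac{V(u+c)\,V(v+c)\,\Pi(v+\eta|\alpha)}{V(\alpha)\,V(\beta)\,\Pi(v+c|u-c)}\\
&=\Lambda(\alpha,\beta)\,\Pi(v+\eta|\alpha)\,\Delta(v+c|u-c)\prod_{k:\,u_k=\alpha_k}\rho_k(\alpha).
\end{aligned}
\tag{14}
$$

Multiply by $\prod_kf(u_k)\prod_if(v_i)$, where $f$ is any function, and sum over all signs. By (3), the left side gives $\mathcal A_{\alpha\cup\beta}[f]$.

On the right, the sum over $u_k$ can be taken inside column $k$ of $\Delta$, and the sum over $v_i$ inside row $i$. The resulting matrix is exactly (5). Thus $\mathcal A_{\alpha\cup\beta}[f]=\mathcal S_{\alpha,\beta}[f]$, and the theorem is proved. $\blacksquare$

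## 5. The on-shell case

We now deduce the companion result [1, Theorem 4.2], which concerns the constrained chain $\bar{\mathsf c}_+=0$. Let $w_+$ and $w_-$ be the polynomials in the first and second rows of the table, and put $\kappa=(-1)^N\zeta_+\zeta_-$.

The data of that theorem are a transfer-matrix eigenvalue $t(\lambda)$, which is a polynomial, and its two Baxter polynomials $Q_\varepsilon(\lambda)=\Pi(\lambda|x^\varepsilon)$, $\varepsilon\in\{+,-\}$. These are called $Q_t$ and $P_t$ in [1]. The tuples $x^\varepsilon$ have lengths $m_\varepsilon$ with $m_++m_-=N$, one has $Q_\varepsilon(\xi_i+c)\ne0$, and

$$
t(\lambda)=\tau_\varepsilon(\lambda)+\tau_\varepsilon(-\lambda),\qquad
\tau_\varepsilon(v)=\frac{(c-v)\,f_{w_\varepsilon}(v)\,Q_\varepsilon(v+\eta)}{\kappa\,Q_\varepsilon(v)}.
\tag{15}
$$

We use only these properties. As is implicit in [1], the determinant formulas concern regular roots: $x_k\notin\{0,\pm c\}$, and $x_j\pm x_k\notin\{0,\pm\eta\}$ for $j\ne k$.

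Let $\beta$ have length $\ell$. Put $J_\varepsilon(\beta)=0$ if $\ell<m_\varepsilon$. Otherwise, dropping the index $\varepsilon$ on the right, put

$$
J_\varepsilon(\beta)=C_w\,\gamma_{N-m-\ell}(s)\,\Lambda(x,\beta)\;2^{\ell-m}\prod_{k=1}^mf_w(-x_k)\prod_{i=1}^\ell\frac{2\kappa\,Q(\beta_i)}{\eta^2-4\beta_i^2}\;\det H,
$$

$$
H_{ik}=\frac{\partial t(\beta_i)}{\partial x_k}\quad(k\le m),\qquad
H_{ik}=\sum_{v=\pm\beta_i}\tau(v)\,(v+c)^{2(k-m)-1}\quad(k>m).
$$

The derivative is that of the expression (15).

**Corollary.** *With $\theta=\prod_iQ_+(\xi_i+c)/Q_-(\xi_i+c)$,*

$$
\langle x^+|\beta\rangle=\langle\beta|x^+\rangle=J_+(\beta),\qquad
\langle x^+|\underline\beta\rangle=\langle\underline\beta|x^+\rangle=\theta\,J_-(\beta).
$$

*Proof.* The symmetries follow from Step 1.

Since $f_w(\xi_i+c)=0$, equation (15) at $\lambda=\xi_i+c$ shows that $w_\varepsilon(\xi_i)Q_\varepsilon(\xi_i-c)/Q_\varepsilon(\xi_i+c)$ does not depend on $\varepsilon$. As $g_i=w_+(\xi_i)/w_-(\xi_i)$, formula (1) gives $|x^+\rangle=\theta\,|\underline{x^-}\rangle$.

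Both vanishing statements now follow from the third case of the theorem. It remains to evaluate $\langle x^+|\beta\rangle$ and $\langle\underline{x^-}|\underline\beta\rangle$ by the first two cases.

The absence of a pole of (15) at $x_k$ gives the Bethe equation $\rho_k(x)f_w(x_k)=-f_w(-x_k)$. The upper expression in (5) therefore equals

$$
\frac{2\eta\,x_k\,f_w(-x_k)}{(v^2-x_k^2)\bigl((v+\eta)^2-x_k^2\bigr)}
=\frac{f_w(-x_k)}{2(v+c)}\,\frac{\partial}{\partial x_k}\log\frac{Q(v+\eta)}{Q(v)}.
$$

For $v=\pm\beta_i$, the weight in (5) is

$$
f_w(v)\,Q(v+\eta)=\frac{2\kappa\,Q(\beta_i)}{\eta^2-4\beta_i^2}\cdot2(v+c)\,\tau(v).
$$

Thus $S_{ik}$ equals $\frac{2\kappa Q(\beta_i)}{\eta^2-4\beta_i^2}H_{ik}$ times $f_w(-x_k)$ if $k\le m$, and times $2$ if $k>m$. Taking determinants finishes the proof. $\square$

The factor $2^{\ell-m}$ is missing in the arXiv text of [1, Theorem 4.2]. Its second formula also inherits the misprint in $\zeta_+$, and has $m_+$ in place of $m_-$ in the exponent of $2\eta$.

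## Appendix. Proof of the basis properties (1) and (2)

Sklyanin [13] proved that $U$ satisfies the reflection equation

$$
R_{12}(p)\,U_1(\lambda)\,R_{12}(q)\,U_2(\mu)=U_2(\mu)\,R_{12}(q)\,U_1(\lambda)\,R_{12}(p),
\qquad p=\lambda-\mu,\quad q=\lambda+\mu-\eta.
\tag{16}
$$

Its entries $(11,21)$, $(12,22)$, $(11,11)$ and $(22,22)$ are

$$
(\lambda^2-\mu^2)A(\mu)B(\lambda)=(p+\eta)q\,B(\lambda)A(\mu)-\eta B(\mu)\bigl(qA(\lambda)+pD(\lambda)\bigr),
\tag{17}
$$

$$
(\lambda^2-\mu^2)B(\lambda)D(\mu)=(p+\eta)q\,D(\mu)B(\lambda)-\eta\bigl(pA(\lambda)+qD(\lambda)\bigr)B(\mu),
\tag{18}
$$

$$
\begin{aligned}
(\lambda+\mu)[A(\lambda),A(\mu)]&=\eta\bigl(B(\mu)C(\lambda)-B(\lambda)C(\mu)\bigr),\\
(\lambda+\mu)[D(\lambda),D(\mu)]&=\eta\bigl(C(\mu)B(\lambda)-C(\lambda)B(\mu)\bigr).
\end{aligned}
\tag{19}
$$

Note that $(p+\eta)q=\lambda^2-(\mu-\eta)^2$.

The entry $M_{21}$ raises the number of up spins by one, $M_{12}$ lowers it by one, and $M_{11},M_{22}$ preserve it. The definition of $U$ therefore gives

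$$
\begin{aligned}
\mathcal B(\lambda)&=M_{11}(\lambda)M_{11}(-\lambda)+(\text{lowering terms}),\\
D(\lambda)&=(-1)^NK_{12}(\lambda)M_{21}(\lambda)M_{11}(-\lambda)+(\text{preserving terms}).
\end{aligned}
\tag{20}
$$

Let $e_i$ be the vector whose first $i$ spins are up and whose other spins are down. Following the auxiliary spin through the sites $1,\dots,N$, and using $R(0)=\eta P$, we find

$$
M_{11}(\lambda)e_i=\prod_{j\le i}(\lambda-\xi_j+c)\prod_{j>i}(\lambda-\xi_j-c)\,e_i,\qquad
M_{21}(\xi_i+c)\,e_{i-1}=\prod_j(\xi_i-\xi_j+\eta)\,e_i.
\tag{21}
$$

**Eigenvalues.** By (20) and (21), formula (1) holds for $|\downarrow\rangle$ and $\langle\uparrow|$.

Suppose that it holds for $|h\rangle$ and that $h_i=0$. Then $B(\xi_i+c)|h\rangle=0$. By (18), applying $D(\xi_i+c)$ replaces the factor $(\xi_i+c)^2-\lambda^2$ of the eigenvalue by $(\xi_i-c)^2-\lambda^2$. Left vectors are treated in the same way, using (17) with $\mu=c-\xi_i$. This proves (1) by induction.

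The same vanishing and (19) show that the order of the factors defining $\langle h|$ and $|h\rangle$ is immaterial. Distinct $h$ have distinct eigenvalues, so $\langle h'|h\rangle=0$ for $h'\ne h$.

**Dependence of the norm on $h$.** Let $h$ and $h'$ differ only at $i$, with $h_i=1$ and $h'_i=0$. Put $F(\mu)=\prod_{j\ne i}\bigl(\mu^2-(\xi^h_j)^2\bigr)$. The eigenvalue of $B(\mu)$ on $|h'\rangle$ is a nonzero constant times $(\mu-c)\bigl(\mu^2-(\xi_i+c)^2\bigr)F(\mu)$.

Take the matrix element of (18) between $\langle h|$ and $|h'\rangle$ at $\lambda=c-\xi_i$. Its left side vanishes. Divide by $q=\mu-\xi_i-c$ and set $\mu=\xi_i+c$. This gives

$$
(\xi_i-c)\,F(\xi_i-c)\,\langle h|D(\xi_i+c)|h'\rangle=(\xi_i+c)\,F(\xi_i+c)\,\langle h|A(c-\xi_i)|h'\rangle .
$$

Equivalently, $F(\xi_i-c)\langle h|h\rangle=F(\xi_i+c)\langle h'|h'\rangle$. Hence $V(\xi^h)\langle h|h\rangle$ is independent of $h$.

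**The constant.** Take $h=(1,\dots,1)$, so that $\langle h|=\langle\uparrow|$. Only the raising part of each of the $N$ operators $D$ contributes to $\langle h|h\rangle$. By (20) and (21), the raising part of the $i$-th normalized factor sends $e_{i-1}$ to $e_i$ times

$$
\frac{b\,\xi_i}{\xi_i-\zeta_-}\;
\prod_{j<i}\frac{\xi_i+\xi_j}{\xi_i+\xi_j-\eta}\;
\prod_{j>i}\frac{\xi_i+\xi_j+\eta}{\xi_i+\xi_j-\eta}\;
\prod_{j\ne i}\frac{\xi_i-\xi_j+\eta}{\xi_i-\xi_j-\eta}.
$$

On multiplying over $i$, the three products give $V(\xi)/V(\xi-c)$, $V(\xi+c)/V(\xi-c)$ and $1$, respectively. Thus $\langle h|h\rangle=\mathcal N/V(\xi-c)$, which proves (2). $\square$
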